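\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\bW}{\mathbf W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Law}{\operatorname{Law}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Mean field games with state-dependent common noise]{Mean field games with state-dependent common noise: well-posedness and nonexistence of strong solutions}
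\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic mean field game system in which the idiosyncratic and the common volatility both depend on the state and on the population, and both may degenerate. We prove that weak solutions exist, with no density assumption on the initial measure. Under Lasry--Lions monotonicity, without strictness, we obtain a strong solution and give conditions for its uniqueness. We then show that strong solutions need not exist in general, even for constant nondegenerate volatilities, a quadratic Hamiltonian and smooth bounded couplings. In our example, every solution contains a coin toss that is independent of the common noise.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the mean field game (MFG) system
\begin{equation}\label{mfg}
\left\{
\begin{aligned}
&du_t=\big[-\tr(A_t(x,m_t)D^2u_t)-\gamma^k_t(x,m_t)\cdot Dv^k_t+H_t(x,Du_t,m_t)\big]dt+v^k_t\,dW^k_t+dN_t,\\
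&dm_t=\div\big[\div(A_t(x,m_t)m_t)+m_tD_pH_t(x,Du_t,m_t)\big]dt-\div\big(\gamma^k_t(x,m_t)m_t\big)\,dW^k_t,\\
&u_T=G(\cdot,m_T),\qquad m|_{t=0}=m_0,
\end{aligned}
\right.
\end{equation}
posed in $[0,T]\times\R^d$. Here $A=\frac12(\sigma\sigma^\tau+\gamma\gamma^\tau)$, $\gamma^k$ is the $k$-th column of $\gamma$, and repeated indices are summed. The system describes a continuum of players, each of whom steers
\[
dX_t=\alpha_t\,dt+\sigma_t(X_t,m_t)\,dB_t+\gamma_t(X_t,m_t)\,dW_t ,
\]
where the Brownian motion $B$ is private and $W$ is common to all. The value function $u$ solves a backward Hamilton--Jacobi--Bellman (HJB) equation, and the population $m$ a forward Fokker--Planck equation. The field $v$ and the martingale $N$, which is orthogonal to $W$, keep $u$ adapted. A solution is \emph{strong} if it is adapted to $W$, and then $N=0$. General solutions are called \emph{weak}.

Cardaliaguet, Seeger and Souganidis \cite{CSS} treated degenerate $\sigma$ in the case $\gamma=\sqrt{2\beta}\Id$, by translating the unknowns along $W$. For the translated system they obtain a weak solution when $m_0$ has a bounded density \cite[Theorem 4.1]{CSS}. If both couplings are strictly monotone, they show that it is unique and strong \cite[Theorem 4.2]{CSS}.

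Our aim is to remove these restrictions, and to decide whether the existence theorem can hold with ``strong'' in place of ``weak''. We show that it cannot.

\subsection{Informal discussion of the main results}

We first prove that the backward equation with random coefficients has exactly one semiconcave solution (Theorem \ref{T:hjb}). The uniform bounds in \cite{CSS} depend on $\gamma$ being constant in space; see \cite[Remark 1.1]{CSS}. We work instead with the value function. The main tool is a chain rule (Lemma \ref{L:chain}) that holds along every trajectory on which $u$ is differentiable in $x$. Optimal trajectories have this property, so the forward equation makes sense for singular measures.

This leads to the existence of a weak solution of \eqref{mfg} (Theorem \ref{T:exist}). Compared with \cite[Theorem 4.1]{CSS}:
\begin{itemize}
\item $\gamma$ may depend on $(t,x,m)$ and may degenerate;
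\item $m_0$ need not have a density;
\item the data are only continuous in $m$;
\item the original system is solved, rather than its translate.
\end{itemize}

For monotone couplings, with no strictness, a strong solution exists (Theorem \ref{T:mono}). It is the only solution if the running coupling is strictly monotone. It is also the only solution if $m_0$ is absolutely continuous and $D_pH$ is Lipschitz for bounded $p$. This last case rests on the fact that optimal trajectories with an absolutely continuous initial law do not branch (Proposition \ref{P:nobranch}), although the control problem is neither convex nor nondegenerate.

The last result (Theorem \ref{T:counter}) shows that these statements are sharp in the probabilistic sense. For any $d\ge1$, $T>0$, $\nu\ge0$ and $\beta>0$ we construct a game with
\[
\sigma=\sqrt{2\nu}\Id,\qquad \gamma=\sqrt{2\beta}\Id,\qquad H=\tfrac12|p|^2-F_t(x,m),
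\]
with smooth bounded $F,G$ and Gaussian $m_0$, that has \emph{no strong solution}. In every weak solution the population tosses a fair coin at time $T/2$, independently of $W$, and $N$ jumps at that time. The example satisfies the hypotheses of \cite[Theorem 4.1]{CSS}. It therefore also settles, in the negative, the question in \cite[Remark 4.1]{CSS} of whether the martingale part of $u$ can be written as $\int v\,dW$.

\subsection{Previous work}

The MFG system and the monotonicity argument are due to Lasry and Lions \cite{LL}. With additive common noise, the monotone system was solved in \cite{CDLL,CD} for uniformly elliptic $\sigma$ and in \cite{CS} for $\sigma=0$. Stochastic HJB equations go back to Peng \cite{Peng}. Their viscosity theory, developed most recently in \cite{Qiu}, covers more general equations, but the forward equation of \eqref{mfg} requires in addition the gradient of $u$ on the support of $m$.

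Carmona, Delarue and Lacker \cite{CDL} constructed weak equilibria for general volatilities, in terms of relaxed controls and without the system \eqref{mfg}. Their theorem is the compactness input of our Theorem \ref{T:exist}. Their uniqueness result assumes that the best response is unique. Bayraktar, He, Yu and Yuan \cite{BHYY} recently gave structural conditions under which weak equilibria are strong without that assumption. To pass between stochastic Fokker--Planck equations and diffusions we use the results of Lacker, Shkolnikov and Zhang \cite{LSZ}.

Strong equilibria are also known to exist under other forms of monotonicity \cite{Ah}, under translation invariance \cite{LW}, under submodularity \cite{Di,DFFN}, and in a model where one conditions only on the current value of $W$ \cite{TW}. Their existence in the absence of uniqueness is described as largely open in \cite{Di,DFFN}. The closest predecessor of Theorem \ref{T:counter} is the example in \cite[Section 5]{CDL}. There the common volatility is a merely continuous function of the mean, and the mean solves a stochastic differential equation with no strong solution. In our example the volatilities are constant, the data are smooth, and the obstruction comes from the forward-backward coupling alone.

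Several ideas are borrowed. Weak solutions of SPDEs were related to stochastic flows in \cite{BM}. Differentiability along optimal paths is classical in deterministic control \cite{CaSi}. Proposition \ref{P:nobranch} combines a translation argument, like the one in \cite{GM}, with the logarithmic functional of \cite{CrDL}. Theorem \ref{T:mono}(a) uses Minty's device \cite{Mi}. The counterexample was suggested by the games of \cite{HRR,KRS}, whose equilibria require additional randomization, and Lemma \ref{L:madelung} is a form of Madelung's transformation \cite{Ma}.

\subsection{Main assumptions}

Fix $q\ge1$. The functions $\sigma,\gamma,H,G$ are jointly continuous, with $m$ ranging in the Wasserstein space $(\mathcal P_q,\mathbf d_q)$. Set
\[
L_t(x,a,m)=\sup_p\{-a\cdot p-H_t(x,p,m)\}.
\]
We assume, uniformly in $(t,m)$, that
\begin{equation}\label{A1}
\left\{
\begin{aligned}
&\sigma,\gamma \text{ take values in $\R^{d\times d}$ and are bounded in } C^{1,1}(\R^d);\\
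&G \text{ is bounded, Lipschitz and semiconcave in $x$};\\
&H \text{ is $C^2$ in $(x,p)$, } D^2_{pp}H\ge c_0\Id>0, \text{ and $H$, $D_pH$ are bounded for bounded $p$};\\
&|D_xL|\le C_0+C_1L\quad\text{and}\quad D^2_{xx}L\le (C_0+C_1L)\Id \quad\text{for some } C_0,C_1>0,
\end{aligned}
\right.
\end{equation}
and that
\begin{equation}\label{A2}
m_0\in\mathcal P_{q'}\quad\text{for some }q'>q .
\end{equation}
With $q=2$, these conditions follow from those of \cite{CSS}, whose Section 1.3 also expresses the last line of \eqref{A1} in terms of $H$. For one of the uniqueness statements we assume in addition that
\begin{equation}\label{A3}
D_pH \text{ is Lipschitz in $(x,p)$ for bounded $p$, uniformly in $(t,m)$.}
\end{equation}
By \eqref{A1}, $L$ is continuous, convex in $a$, and satisfies $-C\le L\le C(1+|a|^2)$ and $D^2_{aa}L\le c_0^{-1}\Id$. Moreover, if $a=-D_pH(x,\hat p)$, then
\begin{equation}\label{gap}
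L(x,a)+a\cdot p+H(x,p)\ge\tfrac{c_0}2|p-\hat p|^2,
\end{equation}
and the left side vanishes when $p=\hat p$.

\subsection{Organization of the paper}
Section \ref{S:value} constructs the value function. Section \ref{S:hjb} treats the backward equation and the optimal trajectories. Section \ref{S:mfg} contains the existence and uniqueness theorems for \eqref{mfg}, and Section \ref{S:counter} the counterexample.

\subsection{Notation}
We write $\BB_r(x)$ for balls, $\BB_r=\BB_r(0)$, and $\rho_\delta$ for a smooth nonnegative mollifier supported in $\BB_\delta$. The space $C(\R^d)$ carries the topology of locally uniform convergence. We set $Du=0$ where $u$ is not differentiable. Filtrations satisfy the usual conditions. Their $\sigma$-fields are countably generated up to null sets, which can always be arranged by passing to the filtration generated by the processes under consideration. The constant $C$ may change from line to line.

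\section{The value function and its semiconcavity}\label{S:value}

In this section and the next, we fix a space $(\Omega,\FF,\PP)$ with a $d$-dimensional $\FF$-Brownian motion $W$. The data $\sigma,\gamma,H,G$ are random, adapted and continuous, and they satisfy \eqref{A1} with deterministic constants. Such data arise by inserting a continuous adapted process $m_t$ in the measure variable.

\begin{definition}\label{D:ext}
An \emph{extension} is a filtered probability space, with filtration $\GG$, in which $(\Omega,\FF,\PP)$ is embedded with $\F_t\subset\G_t$. It carries a $\GG$-adapted $d$-dimensional Brownian motion $B$, independent of $\F_T$, such that
\begin{equation}\label{ext}
\E[Z\mid\G_t]=\E[Z\mid\F_t]\quad\text{for all bounded, $\F_T\vee\sigma(B_s-B_t:s\ge t)$-measurable $Z$.}
\end{equation}
\end{definition}

Equivalently, $\G_t$ and $\F_T$ are conditionally independent given $\F_t$, and $B$ is a Brownian motion for $(\G_t\vee\F_T)_t$. The product of $\Omega$ with a Wiener space is an example. Condition \eqref{ext} survives the usual augmentation, by backward martingale convergence. It implies that $\bW=(B,W)$ is a $\GG$-Brownian motion. We write $\Sigma=(\sigma,\gamma)$.

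A \emph{control} is a bounded $\GG$-progressive process $\alpha$. For $\G_t$-measurable $\zeta$, the controlled process and its cost are
\[
dX_s=\alpha_s\,ds+\Sigma_s(X_s)\,d\bW_s,\quad X_t=\zeta,\qquad
J_t(\zeta,\alpha)=\E\Big[\int_t^TL_s(X_s,\alpha_s)\,ds+G(X_T)\,\Big|\,\G_t\Big].
\]
Let $Y^{t,x}$ be the process with $\alpha=0$ and $\zeta=x$, and let $Y_s(x)=Y^{0,x}_s$. By \cite[Theorem 4.6.5]{Ku}, $Y_s$ is a flow of $C^1$ diffeomorphisms, continuous in $(s,x)$ together with its derivative. Its Jacobian $j=\det DY$ solves
\begin{equation}\label{jac}
dj=j\Big[\div\Sigma^k\,d\bW^k+\tfrac12\sum_k\big((\div\Sigma^k)^2-\tr(D\Sigma^kD\Sigma^k)\big)ds\Big],
\end{equation}
with coefficients evaluated at $Y$. Hence $\sup_sj_s^{\pm1}$ has moments of all orders, uniformly in $x$. These facts remain true if a control, or a further additive Brownian motion, is added to the equation.

\begin{proposition}\label{P:value}
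There is an $\FF$-adapted c\`adl\`ag process $u$ in $C(\R^d)$, with $u_T=G$, and a constant $K$ depending only on $d$, $T$ and the constants in \eqref{A1}, with the following properties. Let $R_0$ be a bound for $|D_pH|$ on $\{|p|\le K\}$.
\begin{enumerate}[(a)]
\item $|u|+|Du|\le K$ and $D^2u\le K\Id$.
\item In every extension and for every controlled process, $u_s(X_s)+\int_t^sL_r(X_r,\alpha_r)dr$ is a submartingale.
\item In every extension and for all $t,\zeta$, there are controls $|\alpha^n|\le R_0$, adapted to the filtration generated by $\zeta$, $\FF$ and $B$, such that $J_t(\zeta,\alpha^n)\to u_t(\zeta)$ in $L^1$.
\end{enumerate}
\end{proposition}

We call $u$ the value function. By (b) and (c), for $t\le s$ and $\Gamma\in\G_t$,
\begin{equation}\label{dpp}
\E[\ind_\Gamma u_t(\zeta)]=\inf_{|\alpha|\le R_0}\E\Big[\ind_\Gamma\Big(\int_t^sL_r(X_r,\alpha_r)\,dr+u_s(X_s)\Big)\Big].
\end{equation}

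The construction uses a splitting scheme. Let $h=T/n$ and $t_k=kh$. Set $u^h_T=G$ and, backward in $k$,
\[
\hat u_k(x)=\min_a\{hL_{t_k}(x,a)+u^h_{t_k}(x+ha)\},\qquad u^h_t(x)=\E[\hat u_k(Y^{t,x}_{t_k})\mid\F_t]\quad\text{for }t_{k-1}\le t<t_k.
\]
By induction these functions have bounded versions that are Lipschitz in $x$, and they do not depend on the extension.

They are the values of the following problem. The state $X^h$ starts from $(t,\zeta)$, follows the uncontrolled equation, and jumps by $ha_k$ at each $t_k>t$, where the impulse $a_k$ is bounded and $\G_{t_k}$-measurable. The cost is $\sum hL_{t_k}(X^h_{t_k-},a_k)+G(X^h_T)$. By \eqref{ext} and backward induction, $u^h_t(\zeta)$ is the least conditional cost given $\G_t$. It is attained by measurable selections of the minimizers above.

\begin{lemma}\label{L:scheme}
The functions $u^h$ satisfy (a) with $K$ independent of $h$, and the minimizers satisfy $|a|\le R_0$.
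\end{lemma}

We first deduce the proposition.

\begin{proof}[Proof of Proposition \ref{P:value}]
Fix an extension, $t$, $\zeta$ and $R\ge R_0$. To a control $|\alpha|\le R$, extended by zero before $t$, associate the impulses $a_k=h^{-1}\int_{t_{k-1}}^{t_k}\alpha$. To impulses bounded by $R$, associate the control equal to $a_k$ on $[t_k,t_{k+1})$ and to zero before the first impulse. In both cases the accumulated displacements differ by at most $Ch$, so $\E\sup|X-X^h|^2\le Ch^2$.

For $|a|\le R$, the function $L$ is bounded and Lipschitz in $x$, and for each $\omega$ it is uniformly continuous on compact sets. Also, $\sup_s|X_s|$ is tight uniformly in $\alpha$. Using Jensen's inequality in the first case, we obtain $\eps_h\to0$ such that
\[
\E\big(u^h_t(\zeta)-J_t(\zeta,\alpha)\big)_+\le\eps_h\quad\text{for all }|\alpha|\le R,\qquad
\E\big|u^h_t(\zeta)-J_t(\zeta,\alpha^h)\big|\le\eps_h ,
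\]
where $\alpha^h$ is associated with the optimal impulses. Taking $\alpha=\alpha^{h'}$ shows that $u_t^h(\zeta)$ is Cauchy in $L^1$.

Define $u_t(x)$ as the limit for rational $x$, and extend it by continuity. Lemma \ref{L:scheme} gives (a) and $u^h_t(\zeta)\to u_t(\zeta)$. This proves (c) and the inequality $u_t(\zeta)\le J_t(\zeta,\alpha)$. Applying the latter to controls that switch, at a later time, to those of (c) gives (b).

Finally, $u_s(Y_s(x))+\int_0^sL_r(Y_r(x),0)dr$ is a submartingale, and its expectation is Lipschitz in $s$ by \eqref{dpp}. Hence it has a c\`adl\`ag modification, obtained by taking limits along rational times. For rational $x$ the points $Y_s(x)$ are dense, and the $u_s$ are uniformly Lipschitz. The same limits therefore give a c\`adl\`ag modification of $u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:scheme}]
Since $L\ge-C$ and $L(\cdot,0)\le C$, the functions $u^h$ and $\hat u_k$ are uniformly bounded. Put $\bar L=C_0+C_1L\ge0$. By \eqref{A1}, $\bar L(y,a)\le e^{C_1|x-y|}\bar L(x,a)$.

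Let $X$ be the optimal impulse process from $(t,x)$, and write $\E_t=\E[\,\cdot\mid\G_t]$. Set $S_k=\sum_{i\ge k}h\bar L_{t_i}(X_{t_i-},a_i)$, and let $S$ be the full sum. Optimality and the bound on $\hat u_k$ give $\E_{t_k}S_k\le C$. Therefore
\[
\E_tS^2\le2\,\E_t\sum_k(S_k-S_{k+1})S_k\le 2C^2 .
\]
For $|e|\le1$, let $X^\pm$ start from $x\pm e$ and use the same impulses. Set $\Delta=\sup|X^\pm-X|$ and $\Delta'=\sup|X^++X^--2X|$. The impulses cancel in these differences. Since $\Sigma$ is bounded in $C^{1,1}$, the Burkholder and Gr\"onwall inequalities give $\E_t\Delta^r\le C_r|e|^r$ and $\E_t(\Delta')^r\le C_r|e|^{2r}$ for $r\ge2$. Also $\E_te^{r\Delta}\le C_r$, because $X^\pm-X$ has bounded quadratic variation. Taylor's formula, \eqref{A1} and H\"older's inequality now yield
\begin{align*}
u^h_t(x+e)-u^h_t(x)&\le C\,\E_t[(1+S)e^{C_1\Delta}\Delta]\le C|e|,\\
u^h_t(x+e)+u^h_t(x-e)-2u^h_t(x)&\le C\,\E_t[(1+S)e^{C_1\Delta}(\Delta^2+\Delta')]\le C|e|^2 .
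\end{align*}
This is (a). At a minimizer $|D_aL|\le K$, so $a=-D_pH(x,-D_aL)$ is bounded by $R_0$.
\end{proof}

For a fixed control, $\bar L$ is bounded, and the same computation gives
\begin{equation}\label{Jsc}
J_0(\zeta+e,\alpha)+J_0(\zeta-e,\alpha)-2J_0(\zeta,\alpha)\le C|e|^2\qquad(|e|\le1).
\end{equation}

\section{The backward stochastic HJB equation}\label{S:hjb}

We now study
\begin{equation}\label{hjb}
du_t=\big[-\tr(A_tD^2u_t)-\gamma^k_t\cdot Dv^k_t+H_t(x,Du_t)\big]dt+v^k_t\,dW^k_t+dN_t,\qquad u_T=G .
\end{equation}

\subsection{The definition of solutions}

\begin{definition}\label{D:hjb}
A pair $(u,v)$ is a solution of \eqref{hjb} if
\begin{enumerate}[(a)]
\item $u$ is adapted and c\`adl\`ag in $C(\R^d)$, $u_T=G$, and $u$ is bounded, Lipschitz and semiconcave in $x$ with deterministic constants;
\item $v$ is progressive and almost surely in $L^2([0,T]\times\BB_R)$ for every $R$;
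\item for every $\varphi\in C_c^\infty(\R^d)$, the process
\[
N^\varphi_t=\langle u_t-u_0,\varphi\rangle+\int_0^t\big\langle\tr(AD^2u)+\gamma^k\cdot Dv^k-H(\cdot,Du),\varphi\big\rangle ds-\int_0^t\langle v^k,\varphi\rangle\,dW^k
\]
is a local martingale with $[N^\varphi,W]=0$.
\end{enumerate}
\end{definition}

The derivatives are distributional. Since $d[\langle u,\varphi\rangle,W]=\langle v,\varphi\rangle dt$, the process $u$ determines $v$ and $N$, and we simply call $u$ the solution.

\begin{theorem}\label{T:hjb}
The value function is the unique solution of \eqref{hjb}.
\end{theorem}

The following chain rule is used for existence and for everything that concerns optimal trajectories.

\begin{lemma}\label{L:chain}
Let $u$ be the value function and $X$ a controlled process on $[0,T]$. Suppose that $u_t$ is differentiable at $X_t$ for a.e.\ $(t,\omega)$, and set $p_t=Du_t(X_t)$. Then
\[
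M_t=u_t(X_t)-\int_0^t[H_s(X_s,p_s)+\alpha_s\cdot p_s]\,ds
\]
is a martingale. In particular,
\begin{equation}\label{verif}
J_0(X_0,\alpha)-u_0(X_0)=\E\Big[\int_0^T\big(L_t(X_t,\alpha_t)+\alpha_t\cdot p_t+H_t(X_t,p_t)\big)dt\,\Big|\,\G_0\Big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\varpi_t(r)=\sup_{|e|\le r}|u_t(X_t+e)-u_t(X_t)-p_t\cdot e|$. Then $\varpi_t(r)\le2Kr$, and $\varpi_t(r)=o(r)$ for a.e.\ $(t,\omega)$.

Let $X'$ start from $X_s$ at time $s$, with a control $|\alpha'|\le R_0$. On $[s,s+h]$ we have $X'-X=O(h)$ in $L^2$, and hence
\[
X'_{s+h}=X_{s+h}+\int_s^{s+h}(\alpha'-\alpha)\,dr+O(h^{3/2})\quad\text{in }L^2 .
\]
It follows that
\[
\int_s^{s+h}L_r(X',\alpha')\,dr+u_{s+h}(X'_{s+h})-u_{s+h}(X_{s+h})=\int_s^{s+h}\big[L_r(X,\alpha')+p_r\cdot(\alpha'-\alpha)\big]dr
\]
up to an error whose $L^1$ norm is at most $C\eps(s,h)$, uniformly in $\alpha'$, where
\[
\eps(s,h)=h^{3/2}+\E\,\varpi_{s+h}(Ch)+\E\int_s^{s+h}|p_{s+h}-p_r|\,dr .
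\]
Fix $t$ and $\Gamma\in\G_t$, and let $s\ge t$. Multiply by $\ind_\Gamma$, take expectations, and minimize over $\alpha'$. On the left we use \eqref{dpp}. On the right the minimum is attained at $\alpha'=-D_pH(X,p)$. Thus $f(s)=\E[\ind_\Gamma M_s]$ satisfies
\[
|f(s+h)-f(s)|\le C\eps(s,h)\le Ch .
\]
So $f$ is Lipschitz. By dominated convergence and the continuity of translations in $L^1$, $h^{-1}\int_0^{T-h}\eps(s,h)\,ds\to0$. Hence $f'=0$ almost everywhere, and $f$ is constant on $[t,T]$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of existence in Theorem \ref{T:hjb}]
We work on the product extension. Since $Y_t$ is a diffeomorphism, Fubini's theorem shows that Lemma \ref{L:chain} applies to $Y(x)$ for a.e.\ $x$. Thus
\[
M^x_t=u_t(Y_t(x))-\int_0^tH_s(Y_s(x),Du_s(Y_s(x)))\,ds
\]
is a bounded martingale. Write $d[M^x,\bW^k]=z^k_t(Y_t(x))\,dt$, with $z$ jointly measurable. All moments of $\int_0^T|z_t(Y_t(x))|^2dt$ are bounded uniformly in $x$, and the probability that $Y(x)$ meets a given ball has Gaussian decay in $|x|$. With the moment bounds for $j$, this gives $\E\int_0^T\int_{\BB_R}|z|^2<\infty$ and justifies the integrations in $x$ below.

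For $\varphi\in C_c^\infty$, It\^o's formula and \eqref{jac} give
\[
d\big(\varphi(Y)j\big)=j\,\div(\Sigma^k\varphi)(Y)\,d\bW^k+j\,\big[\div\big(\Sigma^k\div(\Sigma^k\varphi)\big)-\partial_{il}(A_{il}\varphi)\big](Y)\,dt ,
\]
where the second derivatives of $\Sigma$ cancel inside the bracket. Now
\[
\langle u_t,\varphi\rangle=\int u_t(Y_t(x))\,\varphi(Y_t(x))\,j_t(x)\,dx .
\]
Apply the product rule for each $x$, integrate in $x$, and change variables back. With $\bar v^k=z^k-\Sigma^k\cdot Du$, we find that $\langle u_t,\varphi\rangle$ is a semimartingale with drift
\[
\langle H(\cdot,Du)-\tr(AD^2u),\varphi\rangle+\langle\bar v^k,\div(\Sigma^k\varphi)\rangle ,
\]
and that $d[\langle u,\varphi\rangle,\bW^k]=\langle\bar v^k,\varphi\rangle dt$.

The process $\langle u,\varphi\rangle$ is $\FF$-adapted. Its covariation with the independent process $B$ therefore vanishes, and its covariation with $W$ is $\FF$-adapted. So the $B$-components of $\bar v$ are zero, and the $W$-components have an $\FF$-progressive version $v$. The pair $(u,v)$ satisfies Definition \ref{D:hjb}.
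\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of uniqueness in Theorem \ref{T:hjb}]
Let $(w,v)$ be a solution, and let $w^\delta,v^\delta$ be its mollifications in $x$. Fix $t$. Enlarge the product extension by an independent Brownian motion $B'$ and an independent initial point $\zeta$ with a bounded positive density $\varrho$. For $\eps\ge0$, consider
\[
dX=\alpha\,ds+\Sigma(X)\,d\bW+\eps\,dB',\qquad X_t=\zeta .
\]

\emph{Step 1: It\^o's formula.} Stop $X$ when it leaves $\BB_n$. Stop it also at an $\FF$-stopping time $\tau_n$ such that $\int_0^{\tau_n}\int_{\BB_{n+2}}|v|^2$ is bounded and $\PP(\tau_n<T)\le1/n$. Up to these times, $w^\delta_s(X_s)$ has drift
\begin{equation}\label{drift}
\big[H(\cdot,Dw^\delta)+\alpha\cdot Dw^\delta+\tfrac{\eps^2}2\Delta w^\delta+r^\delta\big](X),
\end{equation}
where
\begin{align*}
r^\delta={}&\big[\tr(AD^2w^\delta)-\rho_\delta*\tr(AD^2w)\big]+\big[\gamma^k\cdot Dv^{k,\delta}-\rho_\delta*(\gamma^k\cdot Dv^k)\big]\\
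&+\big[\rho_\delta*H(\cdot,Dw)-H(\cdot,Dw^\delta)\big].
\end{align*}
Indeed, the product rule applies to $f(X_s)\langle w_s,\varphi\rangle$, because $N^\varphi$ is a $\GG$-local martingale orthogonal to $(B,B',W)$. The kernel $\rho_\delta(x-y)$, cut off in $x$, is a limit in $C_c^\infty$ of finite sums of products $f(x)\varphi(y)$. By Friedrichs' commutator lemma, applied to $Dw$ and $v$, we have $r^\delta\ind_{s\le\tau_n}\to0$ in $L^2(\Omega\times[0,T]\times\BB_n)$.

\emph{Step 2: $w\le u$.} Suppose that $\alpha$ does not depend on $\zeta$. Then $X_s=\Phi_s(\zeta)$ for a flow $\Phi$ independent of $\zeta$, with Jacobian $j$. For $\F_T$-measurable fields $f$, H\"older's inequality and a change of variables give
\begin{equation}\label{krylov}
\E\int_t^T|f_s(X_s)|^{3/2}ds\le\|f\|_{L^2}^{3/2}\Big(\E\int_t^T\!\!\int\varrho^4j^{-3}\,dx\,ds\Big)^{1/4}\le C\|f\|^{3/2}_{L^2}.
\end{equation}
Take $\eps=0$. By \eqref{gap}, the drift \eqref{drift} is at least $-L(X,\alpha)+r^\delta(X)$. Letting $\delta\to0$ and then $n\to\infty$, we get
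\[
\E[\ind_\Gamma w_t(\zeta)]\le\E[\ind_\Gamma J_t(\zeta,\alpha)]\qquad\text{for }\Gamma\in\F_t .
\]
Let the law of $\zeta$ tend to $\delta_x$, and use the controls of Proposition \ref{P:value}(c). This gives $w_t(x)\le u_t(x)$.

\emph{Step 3: $w\ge u$.} Take $\eps>0$ and $\alpha=b^\delta(X)$, where $b^\delta=-\rho_\delta*D_pH(\cdot,Dw)$. Apply Girsanov's theorem to $B'$, conditionally on $(\F_T,\zeta,B)$. It removes the drift without changing the law of $(\omega,\zeta,B)$, and the densities have moments of all orders, uniformly in $\delta$. Hence \eqref{krylov} gives
\[
\E\int_t^T|f_s(X_s)|\,ds\le C_\eps\|f\|_{L^2},\qquad\text{uniformly in }\delta .
\]
The function $H(\cdot,Dw^\delta)+b^\delta\cdot Dw^\delta+L(\cdot,b^\delta)$ is bounded and tends to zero almost everywhere. By semiconcavity, $\Delta w^\delta\le C$. So \eqref{drift} yields
\[
\E w_t(\zeta)\ge\E\Big[\int_t^TL(X,\alpha)\,ds+G(X_T)\Big]-C\eps^2-o(1),
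\]
where $o(1)$ vanishes as $\delta\to0$ and then $n\to\infty$. Deleting the term $\eps\,dB'$, while keeping the process $\alpha$, changes the expected cost by at most $C\eps$. Thus $\E w_t(\zeta)\ge\E u_t(\zeta)-C(\eps+\eps^2)$. Let $\eps\to0$. Since $w\le u$ and $\varrho>0$, we conclude that $w=u$.
\end{proof}

\subsection{Optimal trajectories}

A controlled process on $[0,T]$ is \emph{optimal} if $\E J_0(X_0,\alpha)=\E u_0(X_0)$. This is equivalent to $J_0(X_0,\alpha)=u_0(X_0)$ almost surely.

\begin{proposition}\label{P:feedback}
A controlled process is optimal if and only if, for a.e.\ $(t,\omega)$, $u_t$ is differentiable at $X_t$ and $\alpha_t=-D_pH_t(X_t,Du_t(X_t))$.
\end{proposition}

\begin{proof}
By \eqref{verif} and \eqref{gap}, it suffices to prove differentiability along an optimal $X$. For such an $X$, the submartingale of Proposition \ref{P:value}(b) is a martingale.

Fix $s<t$, a unit vector $e$ and $0<\eps<t-s$. Let $X^\pm$ start from $X_s$ at time $s$, with controls $\alpha\pm\eps e/(t-s)$. In $L^2$ we have $X^\pm-X=O(\eps)$ on $[s,t]$, and $X^\pm_t=X_t\pm\eps e+O(\eps\sqrt{t-s})$. Add the submartingale inequalities for $X^+$ and $X^-$, and subtract twice the equality for $X$. Since $L$ is Lipschitz in $x$ for bounded $a$, and semiconcave in $a$, this gives
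\[
\E\big[u_t(X_t+\eps e)+u_t(X_t-\eps e)-2u_t(X_t)\big]\ge-C\eps\sqrt{t-s}-C\eps^2/(t-s).
\]
Divide by $\eps$, let $\eps\to0$, and then let $s\to t$. The one-sided directional derivatives satisfy $\E[\partial_eu_t(X_t)+\partial_{-e}u_t(X_t)]\ge0$.

For a semiconcave function, $\partial_eu+\partial_{-e}u$ is minus the width of the superdifferential in the direction $e$. Letting $e$ run over a basis, we see that the superdifferential of $u_t$ at $X_t$ is almost surely a single point.
\end{proof}

The next result says that optimal trajectories do not branch. Let $b^\delta=-\rho_\delta*D_pH(\cdot,Du)$.

\begin{proposition}\label{P:nobranch}
Assume \eqref{A3}. Let $X$ be optimal, with $X_0$ independent of $\F_T$ and of absolutely continuous law. Let $X^\delta$ solve $dX^\delta=b^\delta(X^\delta)dt+\Sigma(X^\delta)d\bW$ with $X^\delta_0=X_0$. Then, for every $t$, $X_t^\delta\to X_t$ in probability as $\delta\to0$.
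\end{proposition}

\begin{proof}
Write $p_t=Du_t(X_t)$. Let $X^e$ start from $X_0+e$ and use the control $\alpha$ of $X$. The maps $e\mapsto X^e_t$ are diffeomorphisms, so \eqref{verif} applies to $X^e$ for a.e.\ $e$.

\emph{Step 1: a mean square bound.} By Alexandrov's theorem,
\[
k=\sup_{0<|e|\le1}|e|^{-2}\,|u_0(X_0+e)+u_0(X_0-e)-2u_0(X_0)|
\]
is almost surely finite, and it is $\G_0$-measurable. The two quantities $J_0(X_0\pm e,\alpha)-u_0(X_0\pm e)$ are nonnegative. By \eqref{Jsc} and optimality, their sum is at most $(C+k)|e|^2$.

Define $\hat p_t$ by $\alpha_t=-D_pH_t(X^e_t,\hat p_t)$. Since $\alpha_t=-D_pH_t(X_t,p_t)$, uniform convexity and \eqref{A3} give $|\hat p_t-p_t|\le C|X^e_t-X_t|$. So \eqref{verif} and \eqref{gap} imply, for a.e.\ $|e|\le1$,
\begin{equation}\label{H1}
\E\Big[\ind_{k\le n}\int_0^T|Du_t(X^e_t)-p_t|^2dt\Big]\le C_n|e|^2 .
\end{equation}

\emph{Step 2: from averages to suprema.} Let $\Omega_n$ be the event that $k\le n$ and that $e\mapsto X^e_t$ is $n$-bi-Lipschitz on $\BB_1$ for all $t$. Then $\PP(\Omega_n)\to1$. On $\Omega_n$, and for $r\le1/n$, the ball $\BB_r(X_t)$ lies in the image of $\BB_{nr}$. Integrating \eqref{H1} over $e\in\BB_{nr}$ therefore gives
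\[
\E\Big[\ind_{\Omega_n}\int_0^Tr^{-d}\int_{\BB_r(X_t)}|Du_t-p_t|^2dx\,dt\Big]\le C_nr^2 .
\]
A concave function $f$ satisfies $\esssup_{\BB_{r/2}}|Df|\le Cr^{-d}\int_{\BB_r}|Df|$, by \cite[Section 6.3]{EG} and Poincar\'e's inequality. Apply this to $u_t(x)-p_t\cdot x-\frac K2|x-X_t|^2$, and set
\[
Q_t(r)=r^{-1}\esssup_{\BB_r(X_t)}|Du_t-p_t| .
\]
We obtain $\E[\ind_{\Omega_n}\int_0^TQ_t(r)^2dt]\le C_n$ for $r\le1/(2n)$. The same holds for larger $r$, because $Q_t(r)\le 2K/r$.

For $\delta<1/2$, let $Q^\delta_t=\sup_{r\ge\delta}Q_t(r)$. Then $(Q^\delta_t)^2\le C+4\sum_iQ_t(2^{-i})^2$, where the sum runs over $0\le i\le\log_2(1/\delta)$. Hence
\begin{equation}\label{sqrtlog}
\E\Big[\ind_{\Omega_n}\int_0^TQ^\delta_t\,dt\Big]\le C_n\sqrt{\log(1/\delta)} .
\end{equation}

\emph{Step 3: conclusion.} Let $Z=X^\delta-X$. By \eqref{A3},
\[
|b^\delta_t(X^\delta_t)-\alpha_t|\le C(1+Q^\delta_t)(|Z_t|+\delta).
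\]
Since $\Sigma$ is Lipschitz, It\^o's formula bounds $\log(1+|Z_t|^2/\delta^2)$ by $C\int_0^t(1+Q^\delta_s)ds$ plus a martingale whose quadratic variation is at most $C$. By \eqref{sqrtlog}, for every $\eta>0$,
\[
\PP(\Omega_n,\ |Z_t|>\eta)\le\frac{C_n\sqrt{\log(1/\delta)}}{\log(1+\eta^2/\delta^2)}\longrightarrow0\quad\text{as }\delta\to0 .\qedhere
\]
\end{proof}

\section{The MFG system}\label{S:mfg}

We return to deterministic data that depend on $m$.

\begin{definition}\label{D:mfg}
A \emph{weak solution} of \eqref{mfg} consists of a space $(\Omega,\FF,\PP)$, an $\FF$-Brownian motion $W$, and adapted processes $u$ and $m$ such that
\begin{enumerate}[(a)]
\item $m$ is continuous in $\mathcal P_q$ and starts from $m_0$;
\item $u$ solves the backward equation in the sense of Definition \ref{D:hjb};
\item for a.e.\ $(t,\omega)$, $u_t$ is differentiable $m_t$-almost everywhere;
\item the forward equation holds when tested against $C_c^\infty(\R^d)$.
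\end{enumerate}
The solution is \emph{strong} if $(u,m)$ is adapted to the augmented filtration $\FF^W$ of $W$.
\end{definition}

Condition (c) is automatic when $m_t$ has a density. A strong solution has $N=0$, by martingale representation.

\begin{remark}\label{R:CSS}
Let $\gamma=\sqrt{2\beta}\Id$ and $a=\frac12\sigma\sigma^\tau$. It\^o's formula with translated test functions shows that the change of variables of \cite{CSS} carries our solutions to theirs, and back. The only point to check is that their martingale $M$ yields a locally square integrable $v$. Their $\widetilde u$ is bounded, and its drift is a measure with locally bounded mass. So, for $0\le\varphi\in C_c^\infty$, It\^o's formula for $\int\varphi|\rho_\delta*\widetilde u_t|^2$ bounds $\E\int\varphi|\rho_\delta*(M_T-M_0)|^2$ uniformly in $\delta$. Hence $M-M_0$ is a martingale in $L^2_{\rm loc}$, and $d[M,W]/dt$ is locally square integrable.
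\end{remark}

\subsection{The forward equation and optimality}

Freeze a continuous adapted process $m$ in the data, and let $u$ be the value function. A pair $(\mu,b)$ is \emph{admissible} if $b$ is a bounded progressive vector field, $\mu$ is adapted and continuous in $\mathcal P_q$, $\mu_0=m_0$, and
\[
d\langle\mu_t,\varphi\rangle=\langle\mu_t,\tr(A_tD^2\varphi)+b_t\cdot D\varphi\rangle\,dt+\langle\mu_t,\gamma^k_t\cdot D\varphi\rangle\,dW^k_t\qquad(\varphi\in C_c^\infty).
\]
Its cost is $\mathcal J(\mu,b)=\E[\int_0^T\langle\mu_t,L_t(\cdot,b_t)\rangle dt+\langle\mu_T,G\rangle]$. We use two results from \cite{LSZ}.

\emph{Projection.} Let $X$ be a controlled process whose initial point has law $m_0$ and is independent of $\F_T$. Define
\[
\mu_t=\Law(X_t\mid\F_T),\qquad b_t(X_t)=\E[\alpha_t\mid\F_t,X_t].
\]
Then $(\mu,b)$ is admissible. As in \cite[Proposition 1.2]{LSZ}, this follows by conditioning It\^o's formula on $\F_T$; by \eqref{ext}, the conditioning kills the $dB$ integral and commutes with the $dW$ integral. Jensen's inequality gives $\mathcal J(\mu,b)\le\E J_0(X_0,\alpha)$.

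\emph{Superposition} \cite[Theorem 1.3]{LSZ}. For every admissible $(\mu,b)$ there is an extension carrying a controlled process $X$ with $\alpha_t=b_t(X_t)$ and $\Law(X_t\mid\F_T)=\mu_t$.

In \cite{LSZ}, the private noise $B'$ is independent of $\F_T$, and the past of $X$ up to time $t$ is conditionally independent of $(\F_T,B')$ given $(\F_t,B'_{[0,t]})$. This gives \eqref{ext} for the filtration generated by $\FF$, $B'$ and $X$. The volatility there is $(\sigma\sigma^\tau)^{1/2}$, which equals $\sigma O$ for a measurable orthogonal matrix $O$. By L\'evy's theorem, $B=\int O(X)dB'$ is again a Brownian motion for $(\G_t\vee\F_T)_t$, and we use it in place of $B'$.

\begin{proposition}\label{P:flows}
The infimum of $\mathcal J$ over admissible pairs is $\E\langle m_0,u_0\rangle$. A pair $(\mu,b)$ attains it if and only if, for a.e.\ $(t,\omega)$ and $\mu_t$-a.e.\ $x$, $u_t$ is differentiable at $x$ and $b_t(x)=-D_pH_t(x,Du_t(x))$. If \eqref{A3} holds and $m_0$ is absolutely continuous, then all minimizers have the same $\mu$.
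\end{proposition}

\begin{proof}
Superposition and Proposition \ref{P:value}(b) give the lower bound. Projection and Proposition \ref{P:value}(c) show that it is the infimum. The characterization is Proposition \ref{P:feedback}, applied to the process given by superposition.

For the last claim, the process $X^\delta$ of Proposition \ref{P:nobranch} is a fixed function of $(\omega,X_0,B)$. The pair $(X_0,B)$ is independent of $\F_T$ and has a prescribed law. So $\Law(X^\delta_t\mid\F_T)$ does not depend on the minimizer, and it converges to $\mu_t$.
\end{proof}

Together with Theorem \ref{T:hjb}, this shows that $(u,m)$ solves \eqref{mfg} if and only if $u$ is the value function for the frozen process $m$ and $(m,b)$ minimizes $\mathcal J$ for some $b$.

\subsection{Existence of a weak solution}

\begin{theorem}\label{T:exist}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{mfg} has a weak solution.
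\end{theorem}

\begin{proof}
The constant $R_0$ of Proposition \ref{P:value} does not depend on the frozen process. Restrict the actions to the closed ball of radius $R_0$. The coefficients and costs are then bounded and continuous, and the dynamics are Lipschitz in $x$. With \eqref{A2}, Assumption A of \cite{CDL} holds.

By \cite[Definition 3.1 and Theorem 3.2]{CDL}, there is a filtered space carrying independent Brownian motions $B$ and $W$, a relaxed control $\mathfrak a_t(da)$, a process $X$, and a random measure $\boldsymbol\mu$, with the following properties. Let $\F^0_t$ be generated by $W_{[0,t]}$ and by the restriction of $\boldsymbol\mu$ to events before time $t$.
\begin{enumerate}[(i)]
\item $X_0$, $B$ and $(W,\boldsymbol\mu)$ are independent, $X_0$ has law $m_0$, $W$ is an $\FF^0$-Brownian motion, and $\boldsymbol\mu=\Law(B,\mathfrak a,X\mid W,\boldsymbol\mu)$.
\item $\mathfrak a_{[0,t]}$ is conditionally independent of $(X_0,B,W,\boldsymbol\mu)$ given $\F^0_t\vee\sigma(X_0,B_{[0,t]})$.
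\item $X$ solves the state equation with drift $\alpha_t=\int a\,\mathfrak a_t(da)$ and with the data frozen at $m_t=\Law(X_t\mid W,\boldsymbol\mu)$. The control $\mathfrak a$ minimizes the expected cost among all relaxed controls that satisfy (ii).
\end{enumerate}
Let $\FF$ be the augmentation of $\FF^0$, and let $\GG$ be generated by $\FF$, $X_0$, $B$ and $\mathfrak a$. By (i) and (ii), this is an extension. Let $u$ be the value function for $m$.

The controls of Proposition \ref{P:value}(c), in versions predictable for the unaugmented filtration, are competitors in (iii). So the cost of $\mathfrak a$ is at most $\E u_0(X_0)$. By the convexity of $L$, the same is true of the cost of $\alpha$. The projection $(m,b)$ of $X$ therefore minimizes $\mathcal J$, and $(u,m)$ is a weak solution.
\end{proof}

\subsection{Strong solutions and uniqueness}

We now assume that $\sigma$ and $\gamma$ do not depend on $m$, that $H=H^0_t(x,p)-F_t(x,m)$ with $F$ bounded and continuous, and that for all $t,m,m'$,
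\begin{equation}\label{mono}
\langle m-m',F_t(\cdot,m)-F_t(\cdot,m')\rangle\ge0,\qquad\langle m-m',G(\cdot,m)-G(\cdot,m')\rangle\ge0 .
\end{equation}

\begin{theorem}\label{T:mono}
In this setting, assume \eqref{A1}, \eqref{A2} and \eqref{mono}.
\begin{enumerate}[(a)]
\item The system \eqref{mfg} has a strong solution.
\item Suppose in addition that one of the following holds:
\begin{itemize}
\item the first inequality in \eqref{mono} is strict whenever $m\ne m'$;
\item $m_0$ is absolutely continuous and \eqref{A3} holds.
\end{itemize}
Then any two solutions on the same space, with the same $W$, coincide, and every weak solution is strong.
\end{enumerate}
\end{theorem}

\begin{proof}
The admissible pairs no longer depend on the frozen process $m$. Writing $L=L^0+F$, we have $\mathcal J(\mu,b)=\mathcal C(\mu,b)+\Phi(m,\mu)$, where
\[
\mathcal C(\mu,b)=\E\int_0^T\langle\mu_t,L^0_t(\cdot,b_t)\rangle dt,\qquad
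\Phi(m,\mu)=\E\Big[\int_0^T\langle\mu_t,F_t(\cdot,m_t)\rangle dt+\langle\mu_T,G(\cdot,m_T)\rangle\Big].
\]
The functional $\Phi$ is linear in $\mu$. A solution $m$, with its drift $b$, is characterized by
\begin{equation}\label{VI}
\mathcal C(m,b)+\Phi(m,m-\mu)\le\mathcal C(\mu,b')\qquad\text{for all admissible }(\mu,b').
\end{equation}

(a) Take a weak solution from Theorem \ref{T:exist}, and let $X$ be given by superposition. The extension carrying $X$ is also an extension of $(\Omega,\FF^W,\PP)$. Projecting onto $\FF^W$ gives an admissible pair $(\hat m,\hat b)$ with
\[
\hat m_t=\E[m_t\mid W],\qquad\mathcal C(\hat m,\hat b)\le\mathcal C(m,b).
\]
Let $(\mu,b')$ be any admissible pair adapted to $\FF^W$, and put $\mu^\eps=(1-\eps)\hat m+\eps\mu$. Add \eqref{VI} for $(\hat m,\hat b)$ and for $(\mu,b')$, with weights $1-\eps$ and $\eps$. This gives
\[
\eps\,\mathcal C(\hat m,\hat b)+\Phi(m,m-\mu^\eps)\le\eps\,\mathcal C(\mu,b').
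\]
By \eqref{mono}, and because $\mu^\eps$ is a function of $W$,
\[
\Phi(m,m-\mu^\eps)\ge\Phi(\mu^\eps,m-\mu^\eps)=\Phi(\mu^\eps,\hat m-\mu^\eps)=\eps\,\Phi(\mu^\eps,\hat m-\mu).
\]
Divide by $\eps$ and let $\eps\to0$. We find that $(\hat m,\hat b)$ satisfies \eqref{VI} on $(\Omega,\FF^W,\PP)$. It therefore yields a strong solution.

(b) Let $m^1,m^2$ be two solutions, with drifts $b^1,b^2$. Test \eqref{VI} for each against the other, and add:
\[
\Phi(m^1,m^1-m^2)-\Phi(m^2,m^1-m^2)\le0 .
\]
By \eqref{mono}, equality holds here, and hence in both inequalities. If $F$ is strictly monotone, this gives $m^1=m^2$. In the other case, $(m^1,b^1)$ and $(m^2,b^2)$ both minimize $\mathcal J$ for the frozen process $m^1$, so $m^1=m^2$ by Proposition \ref{P:flows}. Theorem \ref{T:hjb} then gives $u^1=u^2$.

Finally, the solution from (a) is a function of $W$ and has $N=0$. It defines a solution on the space of any weak solution, and the two must coincide.
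\end{proof}

\begin{remark}
Some condition is needed in (b). Take $d=1$, $\sigma=\gamma=0$, $H=p^2/2$, $G=\cos x$, $m_0=\delta_0$ and $T>1$. The function $x^2/(2T)+\cos x$ has two minimizers $\pm x_*$, and both flows $m_t=\delta_{\pm tx_*/T}$ give solutions.
\end{remark}

\section{A game with no strong solution}\label{S:counter}

\begin{theorem}\label{T:counter}
Let $d\ge1$, $T>0$, $\nu\ge0$ and $\beta>0$, and set $\sigma=\sqrt{2\nu}\Id$ and $\gamma=\sqrt{2\beta}\Id$. There are a Gaussian density $m_0$ and couplings $F,G$ such that, with $H=\frac12|p|^2-F_t(x,m)$, the following hold.
\begin{enumerate}[(a)]
\item $F$ and $G$ are smooth functions, bounded with all their derivatives, of $t$, $x$ and finitely many $\mathbf d_1$-Lipschitz functionals of $m$. In particular, Theorem \ref{T:exist} applies, and weak solutions exist.
\item In every weak solution, a fixed continuous function of $m_T$ takes the values $\pm1$ with probability $1/2$ each and is independent of $W$. Moreover, $u$ almost surely jumps at time $T/2$.
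\end{enumerate}
Consequently \eqref{mfg} has no strong solution, and no weak solution with $N=0$.
\end{theorem}

We first construct a six-dimensional forward-backward system that forces a coin toss. We then show that an MFG can reproduce it exactly.

\subsection{A finite-dimensional system}

In this subsection $T=1$ and $W$ is a scalar $\FF$-Brownian motion. Fix smooth functions on $\R$ as follows:
\begin{itemize}
\item $\chi$ is positive on $(0,\frac12)$, zero elsewhere, and has integral $1$;
\item $\mathsf e$ takes values in $[0,1]$ and is positive exactly on $(0,\infty)$;
\item $\varsigma$ is odd and nondecreasing, $\varsigma(r)=r$ on $[0,1]$, and $\varsigma(r)<\min(r,\sqrt2)$ for $r>1$.
\end{itemize}
Define
\[
\eta=\int_0^{1/2}\Psi(t,W_t)\,dt,\qquad\Psi(t,w)=\int_t^{1/2}\chi(s)\,\E\tanh(w+W_{s-t})\,ds .
\]
Then $|\eta|\le1$, and $\Psi(t,\cdot)$ is strictly increasing for $t<\frac12$. Fix $s<\frac12$. Given $\F_s$ and the Brownian bridge on $[s,\frac12]$, the variable $\eta$ is a strictly increasing function of $W_{1/2}-W_s$. So its conditional law given $\F_s$ has no atoms, and
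\[
c_s(\delta):=\E\sup_{y\in\R}\PP(|\eta-y|\le\delta\mid\F_s)\longrightarrow0\quad\text{as }\delta\to0 .
\]
The function $c_s$ depends only on the Wiener measure. Choose $s_n\uparrow\frac12$ and $\delta_n>0$ with $c_{s_n}(\delta_n)\le1/n$. Then choose a smooth $\kappa$, positive on $(0,\frac12)$ and zero elsewhere, such that
\begin{equation}\label{kappa}
\int_{s_n}^{1/2}\kappa\le\delta_n/n\qquad\text{for all }n .
\end{equation}
A series of small bumps with compact support in $(0,\frac12)$ has this property. For $z\in\R^6$, set
\begin{align*}
\Xi(z)&=\varsigma(z_4)+(1-\varsigma(z_4))\,\mathsf e(z_5z_6-z_3)-(1+\varsigma(z_4))\,\mathsf e(z_3-z_5z_6),\\
\mathsf g(z)&=\big(\Xi(z),\,1-\Xi(z)^2,\,0,\,0,\,0,\,0\big),\\
\mathsf h(t,z,w)&=\big(0,\,0,\,\kappa''(t)\varsigma(\tfrac{z_1}2),\,\chi''(t-\tfrac12)\varsigma(\tfrac{z_1}2),\,\kappa''(t)\varsigma(\tfrac{z_2}2),\,\chi(t)\tanh w\big).
\end{align*}
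Since $\Xi$ is a convex combination of $\varsigma(z_4)$ and $\pm1$, we have $|\Xi|\le\sqrt2$. Thus $\mathsf g$ and $\mathsf h$ are smooth and bounded.

\begin{lemma}\label{L:coin}
Suppose that $z$ is adapted, $z(0)=0$, and
\begin{equation}\label{fbsde}
\dot z(t)=\E\Big[\mathsf g(z(1))+\int_t^1\mathsf h(s,z(s),W_s)\,ds\,\Big|\,\F_t\Big].
\end{equation}
Then $\xi=\Xi(z(1))$ is uniform on $\{-1,1\}$ and independent of $W$, and $\dot z_1(t)=\xi\ind_{t\ge1/2}$.
\end{lemma}

The roles of the coordinates are as follows. The coordinate $z_4$ makes the decision $\xi$ at time $\frac12$ self-confirming. The product $z_5z_6$ breaks ties whenever indecision is expected. The coordinate $z_3$ reverses any decision that can be predicted before time $\frac12$.

\begin{proof}
The processes $P_t=\dot z_1(t)=\E[\xi\mid\F_t]$ and $P'_t=\dot z_2(t)=\E[1-\xi^2\mid\F_t]$ are martingales. Since $|z_1|,|z_2|\le2$, the cutoffs in $\mathsf h$ are inactive. Using $\E[z_1(s)\mid\F_t]=z_1(t)+(s-t)P_t$, we find $\dot z_3=\frac12(\kappa\dot z_1-\kappa'z_1)$, and similarly for $z_4$ and $z_5$. Integration by parts gives
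\[
a:=z_3(1)=\int_0^{1/2}\kappa P\,dt,\qquad r:=z_4(1)=\int_{1/2}^1\chi(t-\tfrac12)P_t\,dt,\qquad\ell:=z_5(1)=\int_0^{1/2}\kappa P'\,dt .
\]
Also $z_6(1)=\eta$. So $\phi=\ell\eta-a$ is $\F_{1/2}$-measurable.

\emph{Step 1: $|\xi|\le1$.} Let $M=\|\xi\|_\infty$. Then $|r|\le M$, so $M\le\max(1,\varsigma(M))$, which forces $M\le1$. Hence $|r|\le1$, $0\le P'\le1$, $\ell\ge0$, and
\begin{equation}\label{xi}
\xi-r=(1-r)\,\mathsf e(\phi)-(1+r)\,\mathsf e(-\phi).
\end{equation}

\emph{Step 2: $\xi=\operatorname{sgn}\phi$ on $\{\phi\ne0\}$.} Since $\int\chi=1$, we have $\E[\xi-r\mid\F_{1/2}]=0$. On the $\F_{1/2}$-measurable event $\{\phi>0\}$, the right side of \eqref{xi} is nonnegative. It must vanish there, so $\xi=r=1$. The event $\{\phi<0\}$ is symmetric.

\emph{Step 3: $\xi^2=1$.} Let $a_n$ and $\ell_n$ be the integrals defining $a$ and $\ell$, stopped at $s_n$. They are $\F_{s_n}$-measurable. On $\{\phi=0\}$, \eqref{kappa} gives $|\ell_n\eta-a_n|\le2\delta_n/n$. Therefore
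\[
\PP(\phi=0,\ \ell_n\ge2/n)\le\PP\big(|\eta-a_n/\ell_n|\le\delta_n,\ \ell_n\ge2/n\big)\le c_{s_n}(\delta_n)\le1/n .
\]
Letting $n\to\infty$, we see that $\phi\ne0$ almost surely on $\{\ell>0\}$. By Step 2,
\[
0=\E[\ell(1-\xi^2)]=\int_0^{1/2}\kappa\,\E(P'_t)^2\,dt .
\]
Hence $P'=0$ on $[0,\frac12)$. This gives $\ell=0$ and $\E[1-\xi^2]=0$.

\emph{Step 4: $\xi$ is unpredictable.} Now $\phi=-a$, so Step 2 gives $\xi a\le0$. But $\E[\xi a]=\int_0^{1/2}\kappa\,\E P_t^2\,dt$. Hence $P=0$ on $[0,\frac12)$, and $\phi=0$.

\emph{Step 5: $\xi$ is known at time $\frac12$.} By \eqref{xi}, $\xi=r$. Thus
\[
1=\E[\xi r]=\int_{1/2}^1\chi(t-\tfrac12)\,\E P_t^2\,dt .
\]
So $\E P_t^2=1$, that is $P_t=\xi$, for a.e.\ $t>\frac12$. By right-continuity this holds for all $t\ge\frac12$.

By Steps 3 and 4, $\xi$ is uniform on $\{-1,1\}$ and independent of $\bigvee_{t<1/2}\F_t$, hence of $W_{[0,1/2]}$. By Step 5, the pair $(\xi,W_{[0,1/2]})$ is $\F_{1/2}$-measurable, hence independent of the later increments of $W$.
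\end{proof}

\subsection{A family of densities}

Let $d=1$, $T=1$ and $\nu\le1$, and let $\varrho$ be the standard Gaussian density. Fix $\psi\in C_c^\infty(\R;\R^6)$ with $\int\psi_i\varrho=0$ and $\int\psi_i\psi_l\varrho=\delta_{il}$. Fix $r_0>0$ with $r_0\|\psi'\|_\infty\le\frac12$, and put $s_t=\sqrt{1+2\nu t}$.

For $|\lambda|\le r_0$, the map $y\mapsto s_ty+\lambda\cdot\psi(y)$ is a diffeomorphism of $\R$. Let $\mathsf y(t,x,\lambda)$ be its inverse. Let $\mu(t,x,\lambda)$ be the density of the image of $\varrho$ under this map; it is positive and has mean zero. With $S=\partial_x\log\mu$ and $\pi\in\R^6$, define
\[
\mathsf b(t,x,\lambda,\pi)=\pi\cdot\psi(\mathsf y)+\nu\big(\mathsf y/s_t+S\big),\qquad
\Pi(t,x,\lambda)=\nu^2\big(SS_x+S_{xx}-\mathsf y/s_t^3\big).
\]
For large $|x|$ we have $\mathsf y=x/s_t$ and $S=-x/s_t^2$. Hence $\psi(\mathsf y)$ and the two expressions in parentheses have compact support in $x$. Their derivatives are bounded uniformly in $\nu\le1$.

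\begin{lemma}\label{L:madelung}
For fixed $\pi$, and with $\mathcal D=\partial_t+\pi\cdot\partial_\lambda$,
\[
\mathcal D\mu=\nu\mu_{xx}-(\mathsf b\mu)_x\qquad\text{and}\qquad\mathcal D\mathsf b+\mathsf b\mathsf b_x+\nu\mathsf b_{xx}=\Pi .
\]
\end{lemma}

The point is that $\Pi$ does not depend on $\pi$.

\begin{proof}
We have $\dot s=\nu/s$ and $\ddot s=-\nu^2/s^3$. The velocity of the family of maps is $V=\dot s\,\mathsf y+\pi\cdot\psi(\mathsf y)$, and $\mathsf b=V+\nu S$. Thus
\[
\mathcal D\mu+(V\mu)_x=0\qquad\text{and}\qquad\mathcal D\mathsf y+V\mathsf y_x=0 .
\]
The first identity is the equation for $\mu$, and it also gives $\mathcal DS=-V_{xx}-(VS)_x$. The second gives $\mathcal DV+VV_x=\ddot s\,\mathsf y$. Substituting $\mathsf b=V+\nu S$, the terms linear in $\nu$ cancel, and we are left with $\ddot s\,\mathsf y+\nu^2(SS_x+S_{xx})$.
\end{proof}

The parameter $\lambda$ can be read from the measure. Let $\theta(x)=\int_{-\infty}^x\psi$ and
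\[
\Theta(s,\lambda)=\int\theta\big(sy+\lambda\cdot\psi(y)\big)\varrho(y)\,dy .
\]
Then $\partial_\lambda\Theta(1,0)=\Id$. By the inverse function theorem, there are $r_1\in(0,r_0)$ and a smooth, compactly supported $\Lambda:\R\times\R^6\to\BB_{r_0}$ such that $\Lambda(s,\Theta(s,\lambda))=\lambda$ whenever $|s-1|\le r_1$ and $|\lambda|\le r_1$. Set
\[
\mathsf c(m)=\int x\,m(dx),\qquad\Lambda_t(m)=\Lambda\Big(s_t,\int\theta(x-\mathsf c(m))\,m(dx)\Big).
\]
The map $\Lambda_t$ is invariant under translations, and it is $\mathbf d_1$-Lipschitz uniformly in $t$ and $\nu$. If $\nu\le r_1$ and $|\lambda|\le r_1$, then $\Lambda_t(\mu(t,\cdot,\lambda))=\lambda$.

\subsection{The construction of the game}

\begin{proof}[Proof of Theorem \ref{T:counter}]
The substitution $u_t(x)=l^2T^{-1}\bar u_{t/T}(x/l)$, with the corresponding rescaling of $m$, $W$, $F$ and $G$, replaces $(T,\nu,\beta)$ by $(1,\nu T/l^2,\beta T/l^2)$. Taking $l$ large, we may assume that $T=1$ and $\nu\le\eps$. Here $\eps>0$ is a small constant, chosen below independently of $\beta$.

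We write the proof for $d=1$. For $d>1$, take $m_0$ standard Gaussian and let the data depend only on the first coordinate and the first marginal. The other coordinates are then uncontrolled and play no role.

\emph{Step 1: the data.} Take $m_0=\varrho$, and define
\[
g(m)=\eps\,\mathsf g\big(\Lambda_1(m)/\eps\big),\qquad f_t(m)=\eps\,\mathsf h\big(t,\Lambda_t(m)/\eps,\mathsf c(m)/\sqrt{2\beta}\big).
\]
With $\mathsf f(t,x,\lambda,f)=\Pi(t,x,\lambda)-f\cdot\psi(\mathsf y(t,x,\lambda))$, set
\[
F_t(x,m)=\int_{-\infty}^{x-\mathsf c(m)}\mathsf f(t,y,\Lambda_t(m),f_t(m))\,dy,\qquad
G(x,m)=-\int_{-\infty}^{x-\mathsf c(m)}\mathsf b(1,y,\Lambda_1(m),g(m))\,dy .
\]
The integrands are smooth and compactly supported in $y$, and $\Lambda_t(m)$ stays in a compact set. This proves (a).

Let $C_*=\sup|\mathsf g|+\sup|\mathsf h|$, and require that $(1+C_*)\eps\le\min(1,r_1)$. For $|\pi|,|f|\le C_*\eps$,
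\begin{equation}\label{small}
\text{$\mathsf b$ and $\mathsf f$ are Lipschitz in $(x,\lambda)$, with constant $C\eps$,}
\end{equation}
where $C$ does not depend on $\eps$, $\nu$ or $\beta$.

\emph{Step 2: the optimality condition.} Let $(u,m)$ be any weak solution. Write $c_t=\mathsf c(m_t)$, $\lambda_t=\Lambda_t(m_t)$, $f_t=f_t(m_t)$ and $g=g(m_1)$. By superposition and Proposition \ref{P:feedback}, there is an optimal process $X$ with $\Law(X_t\mid\F_1)=m_t$ and $\alpha_t=-\partial_xu_t(X_t)$. The noise is additive and $L=\frac12a^2+F$. Perturbing $\alpha$ by bounded progressive processes therefore gives, for a.e.\ $t$,
\begin{equation}\label{foc}
\alpha_t=\E\Big[\mathsf b(1,X_1-c_1,\lambda_1,g)-\int_t^1\mathsf f(s,X_s-c_s,\lambda_s,f_s)\,ds\,\Big|\,\G_t\Big].
\end{equation}

\emph{Step 3: a comparison process.} With the same $f$ and $g$, define
\[
\hat\pi_t=\E\Big[g+\int_t^1f_s\,ds\,\Big|\,\F_t\Big],\qquad\hat\lambda_t=\int_0^t\hat\pi_s\,ds .
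\]
Both are bounded by $C_*\eps\le r_1$. Let $\hat X$ solve
\[
d\hat X_t=\hat\alpha_t\,dt+\sqrt{2\nu}\,dB_t,\qquad\hat\alpha_t=\mathsf b(t,\hat X_t,\hat\lambda_t,\hat\pi_t),\qquad\hat X_0=X_0 .
\]
Given $\F_1$, this is a diffusion with a bounded Lipschitz drift, so its Fokker--Planck equation has a unique solution. By the first identity of Lemma \ref{L:madelung}, $\Law(\hat X_t\mid\F_1)=\mu(t,\cdot,\hat\lambda_t)$.

The function $\mathsf b$ is affine in $\pi$, the process $\hat\pi$ has drift $-f$, and $[\hat\pi,B]=0$. By the product rule and the second identity of Lemma \ref{L:madelung}, $\hat\alpha$ has drift $\mathsf f(t,\hat X_t,\hat\lambda_t,f_t)$. Since $\hat\pi_1=g$, we obtain
\begin{equation}\label{foc2}
\hat\alpha_t=\E\Big[\mathsf b(1,\hat X_1,\hat\lambda_1,g)-\int_t^1\mathsf f(s,\hat X_s,\hat\lambda_s,f_s)\,ds\,\Big|\,\G_t\Big].
\end{equation}

\emph{Step 4: the two processes agree.} Let
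\[
Z_t=X_t-\sqrt{2\beta}W_t-\hat X_t=\int_0^t(\alpha-\hat\alpha)\,ds .
\]
The conditional law of $\hat X_t$ has mean zero, and $\Lambda_t$ maps it to $\hat\lambda_t$. Therefore
\[
c_t-\sqrt{2\beta}W_t=\E[Z_t\mid\F_1]\qquad\text{and}\qquad|\lambda_t-\hat\lambda_t|\le C\,\E\big[|Z_t|\mid\F_1\big].
\]
In particular $X_t-c_t-\hat X_t=Z_t-\E[Z_t\mid\F_1]$. Subtracting \eqref{foc2} from \eqref{foc} and using \eqref{small}, we get
\[
\E\int_0^1|\alpha-\hat\alpha|\,dt\le C\eps\sup_t\E|Z_t|\le C\eps\,\E\int_0^1|\alpha-\hat\alpha|\,dt .
\]
Choose $\eps$ so that $C\eps<1$. Then $Z=0$, $c=\sqrt{2\beta}W$ and $\lambda=\hat\lambda$.

\emph{Step 5: conclusion.} By Step 4 and the definitions of $f$, $g$ and $\hat\lambda$, the process $z=\lambda/\eps$ solves \eqref{fbsde}. By Lemma \ref{L:coin}, $\xi=\Xi(\Lambda_1(m_1)/\eps)$ is uniform on $\{-1,1\}$ and independent of $W$.

Since $\alpha=\hat\alpha$ and $\mu>0$, we also have
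\[
-\partial_xu_t(x+\sqrt{2\beta}W_t)=\mathsf b(t,x,\lambda_t,\hat\pi_t)\qquad\text{for a.e.\ }(t,x).
\]
The first component of $\hat\pi$ jumps by $\eps\xi$ at time $\frac12$, and the $\psi_i$ are linearly independent. Hence $u$ jumps at time $\frac12$. Every term of the backward equation other than $N$ is continuous in time, so $N\ne0$.
\end{proof}

\end{document}
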